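\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,norelsize]{algorithm2e}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\SC}{\mathcal{S}_{\mathcal{C}}}
\newcommand{\wc}{\hat{\mathcal{C}}}
\newcommand{\Bs}{B^\star}
\newcommand{\Ps}{P^\star}
\DeclareMathOperator{\tr}{tr}

\title{A short construction of combinatorial specifications for permutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bassino, Bouvel, Pierrot, Pivoteau and Rossin proved that a combinatorial specification of a permutation class can be computed from its basis and its simple permutations, when both are finite in number. We give a short proof, with the same input and the same conditions on the output. Call trace of a permutation the set of normalized blocks of basis elements that it contains. The trace of a substitution does not change when each component is replaced by its own trace, and this identity gives all the equations in closed form. No embeddings are listed, no constraints are propagated and no union has to be disambiguated. If $t$ is the total size of the basis, the system has at most $4^t$ equations, where the earlier bound was $3^{t^2}$.
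\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The substitution decomposition encodes permutations by trees, and so gives a uniform way of looking for recursive descriptions of permutation classes. It is particularly effective on classes with finitely many simple permutations. Albert and Atkinson~\cite{AA05} showed that their generating functions are algebraic, and Brignall, Huczynska and Vatter~\cite{BHV08} gave a second proof, which yields an unambiguous system. Bassino, Bouvel, Pierrot, Pivoteau and Rossin~\cite{BBPPR} then gave an algorithm that computes a combinatorial specification of any such class. Its unknowns are sets of permutations that avoid some blocks of basis elements and contain others.

The purpose of this article is to give a simpler proof of this last result~\cite[Theorem~6.4]{BBPPR}. As in~\cite{BHV08}, we sort permutations according to the small patterns they contain. Our observation is that these finite sets of patterns can themselves be substituted into a permutation, and that the result tells us to which equation each term belongs. The algorithm becomes a single loop. Its proof uses the substitution decomposition theorem and one elementary lemma.

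Section~\ref{sec:background} fixes the notation, and Section~\ref{sec:context} compares our argument with the earlier ones. Section~\ref{sec:main} states the algorithm and the theorem, proves it, and bounds the size of the output. Section~\ref{sec:ex} treats the three examples of~\cite{BBPPR}.

\section{Background on permutations and specifications}
\label{sec:background}

We mostly keep the terminology of~\cite{BBPPR}.

\subsection{Patterns and classes}

All permutations have size at least $1$. For a non-empty set $I$ of positions of $\sigma$, let $\sigma|_I$ be the permutation order-isomorphic to the entries of $\sigma$ at these positions. If $\gamma=\sigma|_I$, these entries are an \emph{occurrence} of $\gamma$. We then say that $\sigma$ \emph{contains} the \emph{pattern} $\gamma$ and write $\gamma\preccurlyeq\sigma$. If there is no occurrence, $\sigma$ \emph{avoids} $\gamma$.

A \emph{class} is a set $\C$ of permutations closed under taking patterns. Its \emph{basis} $B$ consists of the minimal permutations outside $\C$, so that $\C$ is the set $Av(B)$ of permutations avoiding all of $B$. We set aside the empty class, for which there is nothing to compute. Thus $1\notin B$.

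\subsection{Blocks, simple permutations and substitution}

An \emph{interval} of $\sigma$ is a non-empty set $I$ of consecutive positions whose values form a set of consecutive integers. The permutation $\sigma|_I$ is then a \emph{normalized block} of $\sigma$. Both $1$ and $\sigma$ are normalized blocks of $\sigma$, and so is any normalized block of a normalized block of $\sigma$. A permutation of size at least $4$ is \emph{simple} if its only normalized blocks are $1$ and itself. We write $\SC$ for the set of simple permutations of $\C$, and $\Bs$ for the set of non-simple elements of $B$.

Let $\pi$ have size $n$. The \emph{substitution} $\pi[\sigma_1,\dots,\sigma_n]$ is obtained by replacing the $i$-th entry of $\pi$ with an interval order-isomorphic to $\sigma_i$, which we call the $i$-th \emph{part}. It contains $\pi$ and every $\sigma_i$. For sets of permutations $\X_1,\dots,\X_n$, finite or not, we put
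\[
\pi[\X_1,\dots,\X_n]=\{\pi[\sigma_1,\dots,\sigma_n] : \sigma_i\in\X_i \text{ for all } i\}.
\]
We write $\oplus=12$ and $\ominus=21$. A permutation is \emph{$\oplus$-indecomposable} if it is not of the form $\oplus[\sigma_1,\sigma_2]$, and likewise for $\ominus$. For a set $\X$, let $\X^+$ and $\X^-$ be its subsets of $\oplus$-indecomposable and $\ominus$-indecomposable elements, and let $\X^\circ=\X$.

The following is the only outside result needed for the main theorem.

\begin{theo}[Proposition~2 of~\cite{AA05}]\label{thm:decomp}
Every permutation $\sigma$ of size at least $2$ has exactly one expression $\sigma=\pi[\sigma_1,\dots,\sigma_n]$ in which either $\pi$ is simple, or $\pi\in\{\oplus,\ominus\}$ and $\sigma_1$ is $\pi$-indecomposable.
\end{theo}

We call this expression the \emph{decomposition} of $\sigma$, and $\pi$ its \emph{root}. If $\sigma=\oplus[\sigma_1,\sigma_2]$, taking $\sigma_1$ as short as possible shows that the root is $\oplus$. So $\sigma$ is $\oplus$-indecomposable exactly when its root is not $\oplus$, and likewise for $\ominus$.

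The \emph{substitution closure} $\wc$ is the smallest set that contains $\C$ and contains $\pi[\sigma_1,\dots,\sigma_n]$ whenever $\pi\in\C$ and all $\sigma_i\in\wc$.

\begin{defi}[\cite{BBPPR}]
For $\delta\in\{\circ,+,-\}$ and sets of permutations $E$ and $A$, the \emph{restriction} $\wc^\delta\langle E\rangle(A)$ is the set of elements of $\wc^\delta$ that avoid all of $E$ and contain all of $A$. The set $\C^\delta\langle E\rangle(A)$ is defined in the same way.
\end{defi}

\subsection{Combinatorial specifications}
\label{ssec:spec}

We consider finite systems of equations between sets of permutations, of the form
\begin{equation}\label{eq:form}
\D_0=1_{[1\in\D_0]}\ \uplus\ \biguplus\pi[\D_1,\dots,\D_n],
\end{equation}
where each $\pi$ is $\oplus$, $\ominus$ or simple. Here $1_{[Q]}$ is $\{1\}$ if $Q$ holds and is empty otherwise. The system is \emph{complete} if every $\D_i$ appearing in it is the left side of an equation. It is \emph{unambiguous} if, in each equation, every element of $\D_0\setminus\{1\}$ comes from exactly one term, and from exactly one tuple of $\D_1\times\dots\times\D_n$ in that term.

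A complete unambiguous system builds its sets from the atom $1$ by disjoint unions and Cartesian products. Since always $n\geq2$, it determines them by induction on the size. It is therefore a \emph{combinatorial specification} in the sense of~\cite{FS09}.

\section{Our proof in the context of earlier work}
\label{sec:context}

\subsection{Contribution, and comparison with \cite{AA05,BHV08,BBPPR}}
\label{ssec:comparison}

The proofs of~\cite{AA05} and~\cite{BBPPR} start from the root of a decomposition tree. They list the ways in which a forbidden pattern can be spread over the subtrees, and derive constraints on each subtree. The resulting unions overlap. In~\cite{AA05} this is handled by inclusion-exclusion. In~\cite{BBPPR} the unions are made disjoint by taking complements, first of terms and then of restrictions. This creates containment constraints, which need their own propagation rule, and the process is repeated until no new unknown appears. None of these steps is used below.

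The closest earlier argument, and the shortest we know for the existence of a specification, is that of~\cite{BHV08}. A set of properties is \emph{query-complete} if those of $\pi[\sigma_1,\dots,\sigma_n]$, for $\pi$ simple or in $\{\oplus,\ominus\}$, are determined by $\pi$ and those of the $\sigma_i$. Given a finite such set, one partitions $\wc$ according to the properties satisfied. The set used in~\cite{BHV08} consists of the two kinds of indecomposability and of the avoidance of each pattern of each basis element. We owe to that paper the idea of obtaining disjointness from a partition chosen in advance. It is an instance of the classical passage from a deterministic tree automaton~\cite{TW68} to an unambiguous grammar. The fact that the parts of a substitution cut an occurrence into blocks is also known: it underlies \cite[Lemma~18]{AA05}, \cite[Lemma~2.1]{BHV08} and \cite[Section~5]{BBPPR}.

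Our proof simplifies that of~\cite{BHV08} in two ways.

First, no pattern is ever decomposed along a root. To find the properties of a substitution in $\pi$, one lists in~\cite{BHV08} all expressions of each pattern $\gamma$ as a \emph{lenient inflation} of $\pi$, that is, a substitution in which parts may be empty. These are the \emph{embeddings} of~\cite{BBPPR}, where three procedures are devoted to computing them. We shrink an unused part to a point instead of erasing it, and we ask only that the result contain $\gamma$, not that it equal $\gamma$. Ordinary substitution then suffices. The outcome is Identity~\eqref{eq:key}, which serves both as the proof of correctness and as the algorithm, so there is no separate step of making the construction effective.

Second, we record less. We partition $\C$ itself, and only according to blocks of basis elements. Indecomposability is not recorded in the partition: it merely excludes one root from an equation. As a result our unknowns are restrictions defined by blocks of elements of $\Bs$. This is required by the theorem of~\cite{BBPPR}, and the system of~\cite{BHV08} does not provide it. The same choice leads to the bound of $4^t$ equations.

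We also mention that the algebraicity theorem has been extended to ordered binary structures by Oudrar and Pouzet~\cite{OP14}, and to Cayley permutations by Cerbai and Claesson~\cite{CC26}.

\subsection{Scope and algorithmic use}

Theorem~6.4 of~\cite{BBPPR} is phrased as a list of properties of the output of one procedure. We establish all of these properties, from the same input, for a different and shorter procedure. The two outputs need not coincide. On the examples of Section~\ref{sec:ex}, the simplified systems of~\cite{BBPPR} have fewer equations and fewer terms than ours, and we make no claim of better running time. Likewise, our bound $4^t$ concerns our system and not theirs.

Our procedure can replace theirs in the chain described in~\cite[Section~3.2]{BBPPR}. There, one starts from a finite basis, decides whether $\SC$ is finite, computes it if so, and computes a specification. The latter gives a positive algebraic system for the generating function~\cite{FS09} and uniform random samplers~\cite{FZV94,DFLS04}.

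\section{A combinatorial specification from traces}
\label{sec:main}

Let $\C=Av(B)$ be a class for which $B$ and $\SC$ are finite. Let $P$ consist of $1$ and the normalized blocks of the elements of $B$. This set is finite, contains $B$, and is closed under taking normalized blocks.

\begin{defi}
The \emph{trace} of a set $\X$ of permutations is
\[
\tr(\X)=\{\gamma\in P : \gamma\preccurlyeq\sigma \text{ for some }\sigma\in\X\},
\]
and $\tr(\sigma)$ stands for $\tr(\{\sigma\})$. Let $\T$ be the family of downsets of $(P,\preccurlyeq)$ that contain $1$ and are disjoint from $B$. For $T\in\T$, let $\C_T$ be the set, possibly empty, of all permutations with trace $T$.
\end{defi}

Since $B\subseteq P$, a permutation belongs to $\C$ if and only if its trace belongs to $\T$. Hence
\begin{equation}\label{eq:partition}
\C=\biguplus_{T\in\T}\C_T.
\end{equation}

The roots available in $\C^\circ$, $\C^+$ and $\C^-$ are respectively those of
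\[
\Pi^\circ=\{\oplus,\ominus\}\cup\SC,\qquad \Pi^+=\{\ominus\}\cup\SC,\qquad \Pi^-=\{\oplus\}\cup\SC.
\]
To express the condition on $\sigma_1$ in Theorem~\ref{thm:decomp}, we put $s(\oplus)=+$, $s(\ominus)=-$, and $s(\pi)=\circ$ for $\pi$ simple.

\begin{algorithm}[htbp]
\DontPrintSemicolon
\KwData{The finite sets $B$ and $\SC$.}
\KwResult{A combinatorial specification of $\C=Av(B)$.}
compute $P$ and $\T$\;
start the equation of $\C$ with $1$, and that of each $\C_T^\delta$ with $1_{[T=\{1\}]}$\;
\ForEach{$\pi\in\Pi^\circ$ and $(T_1,\dots,T_n)\in\T^n$, where $n=|\pi|$}{
  $T\leftarrow\tr(\pi[T_1,\dots,T_n])$\;
  \If{$T\in\T$}{
    add the term $\pi[\C_{T_1}^{s(\pi)},\C_{T_2},\dots,\C_{T_n}]$ to the equation of $\C$, and to that of $\C_T^\delta$ for each $\delta$ such that $\pi\in\Pi^\delta$\;
  }
}
\Return the equations\;
\caption{\textsc{TraceSystem}$(B,\SC)$}\label{alg:main}
\end{algorithm}

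\begin{theo}[cf.\ Theorem~6.4 of~\cite{BBPPR}]\label{thm:main}
Let $\C$ be a class given by its finite basis $B$ and its finite set $\SC$ of simple permutations. Algorithm~\ref{alg:main} terminates and returns a finite system of equations of the form~\eqref{eq:form}. This system is complete and unambiguous, and $\C$ is one of its left sides, so it is a combinatorial specification of $\C$. Each of its unknowns is a restriction $\wc^\delta\langle E\rangle(A)$ in which $E$ and $A$ consist of normalized blocks of elements of $\Bs$.
\end{theo}

The proof occupies the next three subsections.

\subsection{The trace of a substitution}

\begin{lem}\label{lem:shrink}
If $\pi[\sigma_1,\dots,\sigma_n]$ contains $\gamma$, then so does $\pi[\alpha_1,\dots,\alpha_n]$ for some normalized blocks $\alpha_1,\dots,\alpha_n$ of $\gamma$ such that $\alpha_i\preccurlyeq\sigma_i$ for all $i$.
\end{lem}

\begin{proof}
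Fix an occurrence of $\gamma$. In each part, keep the entries of the occurrence, or one arbitrary entry if there are none. The entries kept form a permutation $\pi[\alpha_1,\dots,\alpha_n]$ that contains $\gamma$, with $\alpha_i\preccurlyeq\sigma_i$. If the occurrence misses the $i$-th part, then $\alpha_i=1$. Otherwise its entries in that part correspond to an interval of $\gamma$, because no entry outside the part lies between two of them in position or in value. In both cases $\alpha_i$ is a normalized block of $\gamma$.
\end{proof}

\begin{cor}\label{cor:key}
For all permutations $\pi,\sigma_1,\dots,\sigma_n$ with $n=|\pi|$,
\begin{equation}\label{eq:key}
\tr\big(\pi[\sigma_1,\dots,\sigma_n]\big)=\tr\big(\pi[\tr(\sigma_1),\dots,\tr(\sigma_n)]\big).
\end{equation}
\end{cor}

\begin{proof}
Every element of $\pi[\tr(\sigma_1),\dots,\tr(\sigma_n)]$ is a pattern of $\pi[\sigma_1,\dots,\sigma_n]$, which gives $\supseteq$. If $\gamma$ belongs to the left side, the $\alpha_i$ of Lemma~\ref{lem:shrink} are in $P$ because $\gamma$ is. Thus $\alpha_i\in\tr(\sigma_i)$, which gives $\subseteq$.
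\end{proof}

\subsection{An equation for each trace}

\begin{prop}\label{prop:eq}
For all $T\in\T$ and $\delta\in\{\circ,+,-\}$, the following equation holds and is unambiguous:
\begin{equation}\label{eq:system}
\C_T^\delta\ =\ 1_{[T=\{1\}]}\ \uplus\ \biguplus_{\pi\in\Pi^\delta}\ \
\biguplus_{\substack{(T_1,\dots,T_n)\in\T^{|\pi|}\\ \tr(\pi[T_1,\dots,T_n])=T}}
\pi\big[\C_{T_1}^{s(\pi)},\C_{T_2},\dots,\C_{T_n}\big].
\end{equation}
\end{prop}

\begin{proof}
The permutation $1$ has trace $\{1\}$ and is indecomposable in both senses, so it is correctly accounted for. Let $\sigma$ have size at least $2$.

Suppose that $\sigma\in\C_T^\delta$, and let $\pi[\sigma_1,\dots,\sigma_n]$ be its decomposition. As patterns of $\sigma$, the permutations $\pi$ and $\sigma_i$ are in $\C$. Hence $\pi\in\Pi^\delta$, and each $T_i=\tr(\sigma_i)$ is in $\T$. By~\eqref{eq:key} we have $\tr(\pi[T_1,\dots,T_n])=T$, so $\sigma$ belongs to the right side.

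Conversely, suppose that $\sigma=\pi[\sigma_1,\dots,\sigma_n]$ comes from a term of the right side. By the definition of $s(\pi)$, this expression is the decomposition of $\sigma$. So $\sigma$ has its root in $\Pi^\delta$, and it has trace $T$ by~\eqref{eq:key}. That is, $\sigma\in\C_T^\delta$. Moreover, by uniqueness of the decomposition, $\sigma$ determines $\pi$, the $\sigma_i$ and thus the $T_i=\tr(\sigma_i)$. It therefore comes from only one term and one tuple.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $P$, $\T$, $\Pi^\circ$ and $\pi[T_1,\dots,T_n]$ are finite and explicit, so the algorithm stops after finitely many pattern tests. It returns Equations~\eqref{eq:system}, together with an equation for $\C$ whose right side is the union of the right sides for all the $\C_T^\circ$. By Proposition~\ref{prop:eq} and~\eqref{eq:partition}, these equations hold and are unambiguous. The system is complete since every $\C_T^\delta$ has an equation.

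It remains to write the unknowns as restrictions. Let $\beta\in B$ be simple, and let $\pi,\sigma_1,\dots,\sigma_n$ avoid $\beta$. Then $\pi[\sigma_1,\dots,\sigma_n]$ avoids $\beta$: otherwise every $\alpha_i$ in Lemma~\ref{lem:shrink} would equal $1$, and $\pi$ would contain $\beta$. So all elements of $\wc$ avoid $B\setminus\Bs$. Let $\Ps$ be the set of normalized blocks of elements of $\Bs$. Since $P=\{1\}\cup\Ps\cup(B\setminus\Bs)$ and $\C\subseteq\wc$, we obtain
\[
\C=\wc\langle\Bs\rangle(\emptyset)
\qquad\text{and}\qquad
\C_T^\delta=\wc^\delta\langle\Ps\setminus T\rangle(T\setminus\{1\}).
\]
The sets $\Bs$, $\Ps\setminus T$ and $T\setminus\{1\}$ are all included in $\Ps$, as required.
\end{proof}

\subsection{Size of the specification}

The system has $3|\T|+1$ equations. If $\Bs$ is empty, then $\T=\{\{1\}\}$, and we recover the three equations of~\cite{AA05} for a substitution-closed class, one of them being repeated. In general, the bounds proved in~\cite[Section~6.5]{BBPPR} are $3^{|\Ps|}$ and $3^{t^2}$, where $t=\sum_{\beta\in B}|\beta|$.

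\begin{prop}\label{prop:size}
Suppose that $\Bs\neq\emptyset$, and let $t^\star=\sum_{\beta\in\Bs}|\beta|\leq t$. The system returned by Algorithm~\ref{alg:main} has at most $\min(2^{|\Ps|},4^{t^\star})$ equations.
\end{prop}

\begin{proof}
There are at most $4|\T|$ equations. Each $T\in\T$ is a subset of $\Ps$ that contains $1$ and is disjoint from $\Bs$, so $|\T|\leq2^{|\Ps|-2}$.

For the second bound, fix $T\in\T$ and $\beta\in\Bs$ of size $k$. For $i\in[1..k]$, let $f_\beta(i)$ be the largest $j\in[i..k]$ such that $\beta|_{[i..j]}$ is a pattern of an element of $T$. This property of $[i..j]$ passes to its non-empty subranges, so $f_\beta$ is non-decreasing. If $[i..j]$ is an interval of $\beta$, then $\beta|_{[i..j]}\in T$ if and only if $j\leq f_\beta(i)$, because $T$ is a downset of $P$. Hence the maps $f_\beta$, for $\beta\in\Bs$, determine $T$. There are $\binom{2k-1}{k}\leq4^{k-1}$ non-decreasing maps from $[1..k]$ to itself, so $|\T|\leq\prod_{\beta\in\Bs}4^{|\beta|-1}\leq4^{t^\star-1}$.
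\end{proof}

The loop is run $\sum_{\pi\in\Pi^\circ}|\T|^{|\pi|}$ times. Each run makes at most $|P|^{|\pi|+1}$ pattern tests and creates at most one term.

\subsection{Further consequences and simplifications}

Two by-products of the algorithm of~\cite{BBPPR} also follow from ours.

\begin{cor}
Given $B$, $\SC$, $\delta$ and finite sets of permutations $E$ and $A$, one can compute a combinatorial specification of $\C^\delta\langle E\rangle(A)$.
\end{cor}

\begin{proof}
Add to $P$ the normalized blocks of the elements of $E\cup A$. Equation~\eqref{eq:partition} and Proposition~\ref{prop:eq} remain valid, as they only use that $P$ contains $B\cup\{1\}$ and is closed under taking normalized blocks. Now $\C^\delta\langle E\rangle(A)$ is the disjoint union of the $\C_T^\delta$ with $A\subseteq T$ and $E\cap T=\emptyset$. The union of their right sides gives its equation.
\end{proof}

\begin{cor}
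The left sides of the system returned by Algorithm~\ref{alg:main} form a query-complete set containing $\C$.
\end{cor}

\begin{proof}
Let $\sigma=\pi[\sigma_1,\dots,\sigma_n]$, with $\pi$ simple or in $\{\oplus,\ominus\}$. If some $\sigma_i$ is not in $\C$, then $\sigma$ belongs to no left side. Otherwise the left sides containing the $\sigma_i$ give their traces, and~\eqref{eq:key} gives that of $\sigma$. This trace and the root $\pi$ determine which left sides contain $\sigma$.
\end{proof}

\begin{rem}
Empty unknowns can be removed as in any grammar. Repeatedly mark an unknown whose right side contains $1$, or contains a term all of whose components are marked. Marked unknowns are non-empty, and every non-empty unknown is eventually marked, by induction on the size of its smallest element. One then deletes the unmarked unknowns and the terms in which they appear.
\end{rem}

\section{Examples}
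\label{sec:ex}

\subsection{Two classes without simple permutations}

For $\C=Av(132)$ we have $P=\{1,21,132\}$ and $\T=\{\{1\},\{1,21\}\}$. Put $\X=\C_{\{1\}}$ and $\Y=\C_{\{1,21\}}$. With the root $\oplus$, the algorithm forms
\begin{align*}
\oplus[\{1\},\{1\}]&=\{12\}, & \oplus[\{1,21\},\{1\}]&=\{12,213\},\\
\oplus[\{1\},\{1,21\}]&=\{12,132\}, & \oplus[\{1,21\},\{1,21\}]&=\{12,132,213,2143\}.
\end{align*}
The sets of the first line have traces $\{1\}$ and $\{1,21\}$. Those of the second line contain $132$ and are discarded. With the root $\ominus$, all four traces are $\{1,21\}$. Writing $\M$ as an abbreviation for $\ominus[\X^-,\X]\uplus\ominus[\X^-,\Y]\uplus\ominus[\Y^-,\X]\uplus\ominus[\Y^-,\Y]$, we get
\begin{align*}
\X&=1\uplus\oplus[\X^+,\X], & \X^+&=1, & \X^-&=1\uplus\oplus[\X^+,\X],\\
\Y&=\oplus[\Y^+,\X]\uplus\M, & \Y^+&=\M, & \Y^-&=\oplus[\Y^+,\X],
\end{align*}
and $\C=1\uplus\oplus[\X^+,\X]\uplus\oplus[\Y^+,\X]\uplus\M$. For the generating function $C(z)$, elimination gives the Catalan equation $C=z(1+C)^2$.

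For $\C=Av(2413,3142,2143)$, the family $\T$ and the eight substitutions are the same. The only change is that $\{12,132\}$ is now kept, with trace $\{1,21\}$. This adds the term $\oplus[\X^+,\Y]$ to the equations of $\Y$, $\Y^-$ and $\C$.

Both systems have $7$ equations. Those of~\cite[Section~7.1]{BBPPR} have $5$ and $6$, the second one after a disambiguation.

\subsection{The class $Av(1243,2341,2413,41352,531642)$}

Here $\SC=\{3142\}$, by~\cite[Section~7.2]{BBPPR}, and $P\setminus B=\{1,12,21,123,132\}$. The family $\T$ has eight members, which we name according to their maximal elements:
\[
\begin{array}{c|c|c|c|c|c|c|c}
a&b&c&d&e&f&g&h\\ \hline
1&12&21&12,\,21&123&123,\,21&132&123,\,132
\end{array}
\]
The next table gives the trace of $\oplus[T_1,T_2]$. A dash means that it meets $B$.
\[
\begin{array}{c|ccccc}
T_1\backslash T_2& a & b,e & c & d,f & g,h\\ \hline
a   & b & e & g & h & -\\
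c   & d & f & g & h & -\\
b,e & e & e & - & - & -\\
d,f & f & f & - & - & -\\
g,h & h & h & - & - & -
\end{array}
\]
The set $\ominus[T_1,T_2]$ is kept when $123\notin T_1$, and its trace is then $T_1\cup T_2\cup\{21\}$. The set $3142[T_1,T_2,T_3,T_4]$ is kept when $T_1,T_2,T_3\in\{a,c\}$ and $132\notin T_4$. Its trace is then $g$ if $T_4\in\{a,c\}$, and $h$ otherwise.

Through~\eqref{eq:system}, these rules describe the whole specification. It has $25$ equations before any simplification, against $16$ for the simplified system of~\cite{BBPPR}. It gives $1,2,6,21,73$ permutations of sizes $1$ to $5$, in agreement with the generating function found there.

\end{document}
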